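\documentclass{amsproc}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\qP}{$q$-$\mathrm{P}_{\mathrm{VI}}$}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Connection preserving deformations as large degree limits of $q$-semi-classical orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At a fixed degree, $q$-semi-classical orthogonal polynomials give special solutions of \qP. We show that the general solution appears when the degree tends to infinity. Once its exponents are normalized by explicit Schlesinger transformations, every non-resonant Fuchsian $2\times2$ $q$-difference system is either diagonal or a limit of the systems satisfied by the orthogonal polynomials of one $q$-semi-classical functional. The convergence is geometric, connection preserving deformations only shift the parameters of the weight, and almost every functional in the family occurs. This expresses the solutions of \qP{} with irreducible connection matrix through Hankel determinants of basic hypergeometric series. The theorem also covers the $q$-Garnier system, and it extends to higher rank through multiple orthogonal polynomials.
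\end{abstract}

\maketitle

\section{Introduction}

The sixth Painlev\'e equation governs deformations of a Fuchsian differential system that keep its monodromy fixed. The $q$-difference theory starts from a system
\begin{equation}\label{system}
Y(qx)=A(x)Y(x),\qquad A(x)=A_0+A_1x+\dots+A_mx^m,\qquad 0<|q|<1,
\end{equation}
called Fuchsian when $A_0$ and $A_m$ are invertible. The invariant is now Birkhoff's connection matrix \cite{Birkhoff}, which compares the solutions at $0$ and $\infty$. For $2\times2$ matrices and $m=2$, Jimbo and Sakai \cite{JS} found that keeping it fixed leads to the equation \qP,
\begin{equation}\label{qP6}
z\hat z=\frac{(y-a_1t)(y-a_2t)}{q\kappa_1\kappa_2(y-a_3)(y-a_4)},\qquad
y\hat y=\frac{q(\theta_1\hat z-a_1a_2t)(\theta_2\hat z-a_1a_2t)}{a_1a_2(q\kappa_1\hat z-1)(\kappa_2\hat z-1)}.
\end{equation}
Here the hat denotes $t\to qt$, and $\theta_1\theta_2=\kappa_1\kappa_2a_1a_2a_3a_4$. Larger values of $m$ lead to the $q$-Garnier system \cite{Sakai}.

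Orthogonal polynomials supply explicit examples. When $w(qx)/w(x)$ is rational, the polynomials for the weight $w$ satisfy a $q$-difference system with rational coefficients \cite{Magnus}. Ormerod, Witte and Forrester \cite{OWF} showed that deforming such a weight gives a connection preserving deformation. For a deformed little $q$-Jacobi weight they identified the system with a special case of that of Jimbo and Sakai, and wrote $y$ and $z$ in terms of Hankel determinants. Related constructions now exist on more general lattices \cite{Rains,Witte}, for gap probabilities \cite{Knizel}, and for the $q$-Garnier system \cite{NY}. They all produce special solutions. Joshi and Roffelsen \cite{JR} showed that the Riemann--Hilbert problem of \qP{} becomes one for orthogonal polynomials when the connection matrix is reducible. This can happen only if the parameters satisfy an additional relation.

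The general solution has been approached by other means. Mano \cite{Mano} and Roffelsen \cite{Roffelsen} obtained its asymptotics by factoring the connection matrix into hypergeometric pieces. Series of $q$-conformal blocks were given in \cite{JNS,Nagoya}, and analytic continuation in the size of a matrix model was proposed in \cite{MM}. Most recently Desiraju and Roffelsen \cite{DR} expressed the solutions of \qP{} through Fredholm determinants built from the hypergeometric pieces, for $0<q<1$ and under generic conditions on the constants of integration.

In this paper we remove the restriction to special solutions from the orthogonal polynomial construction. Let $x_1,\dots,x_{2m}$ be the zeros of $\det A$, and let $q^\sigma$ be the ratio of the eigenvalues of $A_0$. In the typical case we attach to $A$ the functional
\begin{equation}\label{introL}
L(u)=\sum_{j=1}^{2m}c_j\sum_{k\ge0}\ \Res_{x=x_jq^{-k}}\ \frac{x^\sigma u(x)}{(x/x_1;q)_\infty\cdots(x/x_{2m};q)_\infty},
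\end{equation}
where the ratios of the $c_j$ are invariants of the deformation. Its orthogonal polynomial of degree $n$ gives a system with a coefficient matrix $A^{(n)}$ of degree $2m$. Our main result, Theorem \ref{main}, is that
\[
A^{(n)}(x)\longrightarrow A(x)
\]
geometrically fast as $n\to\infty$ in a suitable arithmetic progression. In particular the top $m$ coefficients disappear in the limit.

The theorem holds for every $m$ and every non-diagonal system, under two assumptions on the local data. The first is the usual non-resonance. The second is $|q|<|\lambda_1/\lambda_2|<|q|^{-1}$ for the eigenvalues of $A_m$, and it can always be arranged by Schlesinger transformations. No genericity is required of the connection matrix. We also prove that for almost every functional \eqref{introL} the whole sequence converges to a Fuchsian system of degree $m$.

The closest earlier asymptotic result that we know is that of Joshi and Lasic Latimer \cite{JL}, for the symmetric weight $1/(-x^4;q^4)_\infty$ of Ismail and Mansour \cite{IM}. They matched a near field to a far field, and their near field is governed by one particular second order $q$-difference equation. We use the same two scales. We begin, however, with an arbitrary system and construct the weight from it, and the far field problem never has to be solved explicitly.

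Sections 2 and 3 contain what we need on orthogonal polynomials and on connection preserving deformations. Section 4 proves the limit theorem, its converse and its extension to higher rank. Section 5 gives the determinantal formulas for \qP.

\section{Orthogonal polynomials}

We write $(a;q)_\infty=\prod_{k\ge0}(1-aq^k)$ and call a set $aq^\Z$ a spiral. Fix $m\ge1$, points $x_1,\dots,x_{2m}\in\C^*$ on distinct spirals, and a partition $\{1,\dots,2m\}=\I_1\sqcup\I_2$. Put
\[
d=m-|\I_2|,\qquad W_i(x)=\prod_{j\in\I_i}(1-x/x_j),\qquad E_i(x)=\prod_{j\in\I_i}(x/x_j;q)_\infty,\qquad E=\diag(E_1,E_2).
\]
Let $\rho_1/\rho_2=q^\sigma$, and choose $x^\sigma$ near the points of each spiral so that $(qx)^\sigma=q^\sigma x^\sigma$. Our $q$-semi-classical weight is
\begin{equation}\label{weight}
w(x)=x^\sigma\frac{E_2(x)}{E_1(x)},\qquad \rho_2W_2(x)w(qx)=\rho_1W_1(x)w(x).
\end{equation}
Its poles form the set $S=\{x_jq^{-k}:j\in\I_1,\ k\ge0\}$. Given constants $c_j\in\C$, we place the mass $\nu(s)=c_j\Res_{x=s}w(x)$ at $s=x_jq^{-k}$. Taking residues in \eqref{weight} gives
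\begin{equation}\label{masses}
\rho_2W_2(s/q)\nu(s)=q\rho_1W_1(s/q)\nu(s/q),\qquad s\in S.
\end{equation}

For the rest of this section assume $d\ge1$. Since $\deg W_1-\deg W_2=2d$, the masses decrease rapidly, that is, faster than any power of $|s|^{-1}$. We may therefore define
\begin{equation}\label{functional}
L(u)=\sum_{s\in S}\nu(s)u(s),\qquad \mu_l=L(x^l),\quad l\in\Z.
\end{equation}
The functional is complex in general. By \eqref{masses} its moments are basic hypergeometric series. When $\I_2$ is empty, iterating \eqref{masses} gives
\begin{equation}\label{moments}
\mu_l=-\sum_{j=1}^{2m}\frac{c_jx_j^{\sigma+l+1}}{(q;q)_\infty\prod_{i\ne j}(x_j/x_i;q)_\infty}
\sum_{k\ge0}\frac{q^{mk(k+1)}}{\prod_{i=1}^{2m}(qx_i/x_j;q)_k}
\left(\frac{x_1\cdots x_{2m}}{q^{\sigma+l+1}x_j^{2m}}\right)^k,
\end{equation}
where $(a;q)_k=(1-a)\cdots(1-aq^{k-1})$. Set
\[
\Delta_n^{(l)}=\det(\mu_{i+j+l})_{i,j=0}^{n-1},
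\]
and let $\Sigma_n^{(l)}$ be the same determinant with its first column $(\mu_{i+l})_i$ replaced by $(\mu_{i+l-1})_i$. We omit the superscript when $l=0$.

Let $e_{ij}$ denote the matrix units and put $M(s)=\nu(s)e_{12}$. We say that a matrix function $Y$ has \emph{pole data} $M$ in a domain if it is holomorphic there off $S$, and
\[
Y(x)\left(I-\frac{M(s)}{x-s}\right)
\]
is holomorphic at each point $s\in S$ of the domain. Equivalently, the first column is holomorphic, and the second has at most a simple pole at $s$ with residue $\nu(s)$ times the first. Three consequences will be used.
\begin{itemize}
\item Multiplication on the left by a holomorphic matrix preserves the pole data.
\item Multiplication on the right by a holomorphic invertible diagonal matrix $H$ replaces $M(s)$ by $H(s)^{-1}M(s)H(s)$.
\item The determinant of $Y$ is holomorphic. If it has no zeros and $\tilde Y$ has the same pole data, then $\tilde YY^{-1}$ is holomorphic.
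\end{itemize}

Choose $R>\max|x_j|$ so that the circle $|x|=R$ misses all the spirals. Limits as $x\to\infty$ are taken along the circles $|x|=R|q|^{-k}$. On these circles $|x-s|\ge\delta|x|$ for all $s\in S$ and some $\delta>0$. Hence, for rapidly decreasing masses, a sum $\sum_s\nu(s)/(x-s)$ has a full asymptotic expansion in $1/x$, obtained by expanding each term. By the maximum principle, a function holomorphic in $R\le|x|<\infty$ and bounded on these circles is holomorphic at $\infty$.

Write $D_n=\diag(n,-n)$. The next lemma is the characterization of Fokas, Its and Kitaev \cite{FIK}, in the discrete form used in \cite{BB}.

\begin{lemma}\label{rhp}
Let $n\ge1$. There is a matrix $Y_n$ with pole data $M$ in $\C$ and $Y_nx^{-D_n}\to I$ if and only if $\Delta_n\ne0$. It is then unique and has determinant $1$. Its rows have the form
\begin{equation}\label{rows}
\left(u(x),\ \sum_{s\in S}\frac{\nu(s)u(s)}{x-s}\right).
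\end{equation}
In the first row $u$ is the monic orthogonal polynomial of degree $n$. In the second row $\deg u<n$ and $L(x^ku)=\delta_{k,n-1}$ for $0\le k<n$.
\end{lemma}

\begin{proof}
By Liouville's theorem each row of a solution has the form \eqref{rows} with $u$ a polynomial. The second entry has the expansion $\sum_kL(x^ku)x^{-k-1}$, so the condition at infinity is equivalent to the stated conditions on $u$. These are linear systems with matrix $(\mu_{i+j})_{i,j<n}$, which are solvable if $\Delta_n\neq0$.

Conversely, the determinant of a solution is entire and tends to $1$, and the ratio of two solutions is entire and tends to $I$. Thus a solution is unique if it exists, which forces $\Delta_n\ne0$.
\end{proof}

We normalize at the origin, and define
\begin{equation}\label{An}
\Phi_n(x)=Y_n(0)^{-1}Y_n(x),\qquad
A^{(n)}(x)=\Phi_n(qx)\diag\bigl(\rho_1W_1(x),\rho_2W_2(x)\bigr)\Phi_n(x)^{-1}.
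\end{equation}
The matrix $Y_n\diag(1,1/w)$ is, up to the scaling of its rows, the one studied in \cite{OWF}. By \eqref{weight}, $A^{(n)}$ is its coefficient matrix, multiplied by $\rho_1W_1$ and conjugated by a constant.

\begin{lemma}\label{poly}
The matrix $A^{(n)}$ is a polynomial of degree $m+d$.
\end{lemma}

\begin{proof}
Let $f(x)=\sum_s\nu(s)/(x-s)$. Then $Y_n(I-fe_{12})$ is entire with determinant $1$, so $A^{(n)}$ is entire provided that $\rho_2W_2(x)f(qx)-\rho_1W_1(x)f(x)$ is. This follows from \eqref{masses} and from $W_1(x_j)=0$ for $j\in\I_1$. The degree follows from $Y_n=(I+o(1))x^{D_n}$.
\end{proof}

\begin{lemma}\label{taylor}
If $n\ge2$ and $\Delta_n\ne0$, then
\[
(\Phi_n)_{11}=1-\frac{\Sigma_n}{\Delta_n}x+O(x^2),\qquad
(\Phi_n)_{21}=-\frac{\Delta^{(2)}_{n-1}}{\Delta_n}x+\frac{\Sigma^{(2)}_{n-1}}{\Delta_n}x^2+O(x^3).
\]
\end{lemma}

\begin{proof}
Each row of $\Phi_n$ has the form \eqref{rows}, with $u=u_0+\dots+u_nx^n$ and $L(x^ku)=0$ for $0\le k\le n-2$. Since $\Phi_n(0)=I$, the pair $(u_0,L(u/x))$ equals $(1,0)$ in the first row and $(0,-1)$ in the second. So for $0\le i<n$ the sum $\sum_{j=0}^{n-1}\mu_{i+j}u_{j+1}$ equals $-\mu_{i-1}$ in the first row and $-\delta_{i0}$ in the second. Cramer's rule gives the result.
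\end{proof}

\section{Connection preserving deformations}

Let \eqref{system} now be a Fuchsian $2\times2$ system. Denote the eigenvalues of $A_0$ by $\rho_1,\rho_2$, those of $A_m$ by $\lambda_1,\lambda_2$, and the zeros of $\det A$ by $x_1,\dots,x_{2m}$. We call the system \emph{non-resonant} if
\begin{equation}\label{nonres}
\rho_1/\rho_2\notin q^\Z,\qquad x_i/x_j\notin q^\Z\quad(i\ne j).
\end{equation}
We assume this from now on, and use a basis in which $A_0=\diag(\rho_1,\rho_2)$. The system is \emph{normalized} if in addition
\begin{equation}\label{strip}
|q|<|\lambda_1/\lambda_2|<|q|^{-1}.
\end{equation}

There is a unique series $U=I+O(x)$, and for a normalized system a unique series $V=I+O(1/x)$, such that
\begin{equation}\label{UV}
U(qx)A_0=A(x)U(x),\qquad x^mV(qx)A_m=A(x)V(x).
\end{equation}
This is classical \cite{Birkhoff}, and $A_m$ need not be semisimple. Indeed, each coefficient is obtained from the preceding $m$ by inverting $X\mapsto q^kXA_0-A_0X$ or $X\mapsto q^{-k}XA_m-A_mX$. The inverses are bounded uniformly in $k\ge1$, so both series converge.

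Equations \eqref{UV} continue $U^{-1}$ to an entire function and $V$ to a holomorphic function on $\C^*\cup\{\infty\}$, and they give
\[
\det U^{-1}=\prod_j(x/x_j;q)_\infty,\qquad \det V=\prod_j(qx_j/x;q)_\infty .
\]
The single-valued part of Birkhoff's connection matrix is $P=V^{-1}U$, and it satisfies
\begin{equation}\label{Peq}
P(qx)A_0=x^mA_mP(x).
\end{equation}
It is called reducible if one of its columns, or equivalently one row of $P^{-1}$, has a constant direction.

We now attach a functional to $A$. In $U(x)=A(x)^{-1}U(qx)A_0$, the factor $U(qx)$ is holomorphic and invertible at $x_j$, while $A^{-1}$ has a simple pole with residue of rank one. The rows of $\Res_{x_j}U$ are therefore multiples of one non-zero row vector $\ell_j$. The same equation shows inductively that $U$ has a simple pole at $x_jq^{-k}$, and that the rows of the residue are multiples of $\ell_jA_0^k$. There are no other poles.

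Let $\I_2$ consist of those $j$ for which $\ell_j$ is proportional to $(0,1)$. For the remaining indices, which form $\I_1$, define $c_j$ by scaling $\ell_j$ to
\begin{equation}\label{cj}
\ell_j=(1,\ c_jx_j^\sigma),\qquad q^\sigma=\rho_1/\rho_2 .
\end{equation}
With these data we call \eqref{functional} the \emph{functional of $A$}. The vector $\ell_j$ spans the left kernel of $P^{-1}$ at $x_j$. Thus the $c_j$ are coordinates on the connection matrix of the kind used in \cite{JR}, and called Tyurin data in \cite{Roffelsen}.

\begin{lemma}\label{Phi}
The matrix $\Phi=UE$ has pole data $M$ in $\C$. Moreover $\det\Phi=1$, $\Phi(0)=I$, and
\begin{equation}\label{APhi}
A(x)=\Phi(qx)\diag\bigl(\rho_1W_1(x),\rho_2W_2(x)\bigr)\Phi(x)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s=x_jq^{-k}$. If $j\in\I_2$, only the second column of $U$ has a pole at $s$, and $E_2$ cancels it. If $j\in\I_1$, then $\ell_jA_0^k$ is proportional to $(1,c_js^\sigma)$. Let $v$ be the residue of the first column of $U$. The first column of $\Phi$ takes the value $E_1'(s)v$ at $s$, and the second has residue $c_js^\sigma E_2(s)v=\nu(s)E_1'(s)v$. The other statements follow from the formula for $\det U$, from \eqref{UV}, and from $E_i(x)=W_i(x)E_i(qx)$.
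\end{proof}

The connection preserving deformations of \cite{JS,Sakai}, including the Schlesinger transformations, have the form
\begin{equation}\label{gauge}
\hat A(x)=B(qx)A(x)B(x)^{-1},\qquad B\in \mathrm{GL}_2(\C(x)).
\end{equation}
They act on the functional only by shifting the parameters of the weight.

\begin{lemma}\label{invariance}
Let two non-resonant Fuchsian systems be related by \eqref{gauge}. After relabelling, they have the same spirals and the same partition, $\hat\sigma-\sigma$ is an integer, and $\hat c_j=\gamma c_j$ with $\gamma\ne0$ independent of $j$. If $B(0)=I$, then $\hat\sigma=\sigma$ and $\gamma=1$.
\end{lemma}

\begin{proof}
The matrix $X=\hat U^{-1}BU$ is meromorphic at $0$ and satisfies $X(qx)A_0=\hat A_0X(x)$. Its entries are therefore monomials, and by \eqref{nonres} each row has only one non-zero entry. After relabelling, $X=\diag(g_1x^{k_1},g_2x^{k_2})$ and $\hat\rho_i=q^{k_i}\rho_i$.

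For large $x$ the matrix $B$ is holomorphic and invertible. So $\hat U=BUX^{-1}$ has the same large poles $s$ as $U$, and the row space of each residue is multiplied by $X(s)^{-1}$. This gives $\hat\sigma=\sigma+k_1-k_2$ and $\gamma=g_1/g_2$. If $B(0)=I$, then $X=I$.
\end{proof}

\begin{lemma}\label{normalize}
Every non-resonant Fuchsian system is related by \eqref{gauge} to a normalized one with the same $m$ and the same $x_j$.
\end{lemma}

\begin{proof}
Suppose that $|\lambda_1/\lambda_2|\ge|q|^{-1}$. Take an eigenvector $v_\infty$ of $A_m$ for $\lambda_2$, and an eigenvector $v_0$ of $A_0$ not proportional to it. In the basis $(v_0,v_\infty)$ we have $A_{21}(0)=0$ and $\deg A_{12}<m$. With $B=\diag(x,1)$,
\begin{equation}\label{step}
\hat A=\begin{pmatrix}qA_{11}&qxA_{12}\\ A_{21}/x&A_{22}\end{pmatrix}
\end{equation}
is again a polynomial of degree $m$. One of the $\rho_i$ has been multiplied by $q$, as has $\lambda_1$, and the $x_j$ are unchanged. After finitely many such steps $1\le|\lambda_1/\lambda_2|<|q|^{-1}$.
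\end{proof}

\section{The large degree limit}

\subsection{Factorization}

We use three standard facts \cite{Birkhoff,CG,Malgrange}. Let $J$ be a matrix function, holomorphic and invertible near a smooth Jordan curve that surrounds the origin.
\begin{itemize}
\item[(F1)] There is a factorization $J=J_+x^DJ_-$. Here $J_+$ is holomorphic and invertible on and inside the curve, and $J_-$ is so on and outside it, including at $\infty$. The matrix $D$ is diagonal with non-increasing integer entries, and its trace is the winding number of $\det J$. When $D=0$ the factorization is called canonical, and we take $J_-(\infty)=I$.
\item[(F2)] If the curve is a circle and $\|J-I\|\le\varepsilon$ on a fixed annulus around it, with $\varepsilon$ small, then the factorization is canonical and $J_\pm=I+O(\varepsilon)$.
\item[(F3)] In a holomorphic family with winding number zero, the members with no canonical factorization form an analytic subset of the parameter space.
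\end{itemize}

Suppose that $Z$ has determinant $1$ and rapidly decreasing pole data $M_Z$ in a neighbourhood of $\{|x|\ge R\}$. Its poles are removed by putting
\[
f_Z(x)=\sum_{s\in S,\ |s|>R}\frac{M_Z(s)}{x-s},\qquad Z^\circ=Z(I-f_Z).
\]
Then $Z^\circ$ is holomorphic with determinant $1$ in $R\le|x|<\infty$. Also $Z=Z^\circ(I+f_Z)$ and $f_Z\to0$. It follows that
\begin{equation}\label{criterion}
GZ\to I\text{ for some entire }G
\quad\Longleftrightarrow\quad
Z^\circ\text{ has a canonical factorization on }|x|=R .
\end{equation}
Indeed, if $GZ\to I$, then $\det G=1$, and $K=GZ^\circ$ is holomorphic at $\infty$ with value $I$. Conversely, if $Z^\circ=G^{-1}K$ is a canonical factorization, then $G=K(Z^\circ)^{-1}$ continues to an entire function, and $GZ=K(I+f_Z)\to I$.

\subsection{The limit theorem}

Let $A$ be normalized. Put $E^-=\diag(E_1^-,E_2^-)$, where $E_i^-=\prod_{j\in\I_i}(qx_j/x;q)_\infty$, and define
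\begin{equation}\label{Q}
Q=PEE^-=V^{-1}\Phi E^-,\qquad \det Q=1 .
\end{equation}
Both $V$ and $E^-$ are holomorphic and invertible for $|x|>\max|x_j|$, and equal $I$ at $\infty$. The function $\vartheta(x)=(x;q)_\infty(q/x;q)_\infty$ satisfies $\vartheta(qx)=-x^{-1}\vartheta(x)$. Since $|\I_1|=m+d$ and $|\I_2|=m-d$, equation \eqref{Peq} becomes
\begin{equation}\label{Qeq}
Q(qx)=A_mQ(x)\,\Gamma x^{-D_d},\qquad \Gamma=\diag(\gamma_1,\gamma_2),\quad\gamma_i=\rho_i^{-1}\prod_{j\in\I_i}(-x_j).
\end{equation}
This identity allows us to trade a rescaling of $x$ by $q$ for a change of the degree $n$ by $d$.

\begin{lemma}\label{dpos}
If $A$ is normalized and not diagonal, then $d\ge1$, after interchanging the two basis vectors if necessary.
\end{lemma}

\begin{proof}
Otherwise $m$ of the $\ell_j$ are proportional to $(0,1)$ and the other $m$ to $(1,0)$. Then $d=0$ and $\Phi$ is entire. Expand column $i$ of $Q$ as $\sum_kv_kx^k$ for $|x|\ge R$. By \eqref{Qeq}, $\gamma_iA_mv_k=q^kv_k$, so by \eqref{strip} only one exponent $k=k_i$ occurs. Column $i$ of $\Phi$ is then entire, non-zero and $O(x^{k_i})$, whence $k_i\ge0$. But $\det Q=1$ gives $k_1+k_2=0$. Thus $\Phi=I$, and $A$ is diagonal by \eqref{APhi}.
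\end{proof}

Assume now that $d\ge1$. For each integer $r$, the matrix $Qx^{-D_r}$ has rapidly decreasing pole data in $|x|\geq R$. We call $r$ \emph{admissible} if $GQx^{-D_r}\to I$ for some entire $G$. This is the far field problem. The following argument is the permutation lemma of Birkhoff and Bolibruch (see \cite{IY}), applied to asymptotic series. We word it so that it holds for matrices of any size.

\begin{lemma}\label{admissible}
There is an admissible $r$.
\end{lemma}

\begin{proof}
Applying (F1) to $Q^\circ$ gives an entire invertible $G_0$ with $G_0Q=x^DH$. Here $D$ is non-increasing and traceless, and $H=J_-(I+f_Q)$ has an asymptotic expansion in $1/x$ with invertible leading term. Choose a permutation matrix $\Pi$ so that all lower right principal minors of $H(\infty)\Pi$ are non-zero. Gaussian elimination gives $H\Pi=H_1H_2$, with $H_1$ upper unitriangular and $H_2$ lower triangular. Both factors have asymptotic expansions in $1/x$ with invertible leading terms.

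As $D$ is non-increasing, $x^DH_2x^{-D}$ has an invertible limit. The matrix $x^DH_1x^{-D}$ is upper unitriangular, and each entry has an expansion with finitely many positive powers. Work upwards through its rows, and from left to right in each row. The polynomial part of each off-diagonal entry is removed by subtracting a polynomial multiple of a lower row. This produces a unitriangular polynomial matrix $T$ with $Tx^DH_1x^{-D}\to I$.

Hence $TG_0Q\Pi x^{-D}\Pi^{-1}$ has an invertible limit. The traceless integer diagonal matrix $\Pi D\Pi^{-1}$ equals $D_r$ for some $r$. Multiplying $TG_0$ on the left by a constant gives the required $G$.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be any non-diagonal Fuchsian $2\times2$ system satisfying \eqref{nonres} and \eqref{strip}, labelled so that $d\ge1$, and let $L$ be its functional. Let $r$ be admissible, and fix $\eta$ with
\[
|q|\max\bigl(|\lambda_1/\lambda_2|,|\lambda_2/\lambda_1|\bigr)<\eta<1 .
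\]
Then for $n=r+dN$ and all large $N$ we have $\Delta_n\ne0$, and
\[
\Phi_n(x)=\bigl(I+O(\eta^N)\bigr)\Phi(x),\qquad A^{(n)}(x)=A(x)+O(\eta^N),
\]
uniformly on compact subsets of $\C$. The second estimate also holds coefficient by coefficient.
\end{theorem}

\begin{proof}
Iterating \eqref{Qeq} shows that $Q(q^{-N}x)$ equals $A_m^{-N}Q(x)x^{D_{dN}}$ times a constant invertible diagonal matrix. Put $Z=Qx^{-D_r}$. By \eqref{Q} there is a constant invertible diagonal matrix $\Gamma_N$ such that
\begin{equation}\label{scaling}
A_m^N\,\Phi(q^{-N}x)\,(q^{-N}x)^{-D_n}=Z_N(x)\Gamma_N,\qquad Z_N=V_NZH_N,
\end{equation}
where
\[
V_N(x)=A_m^NV(q^{-N}x)A_m^{-N},\qquad H_N(x)=E^-(q^{-N}x)^{-1}.
\]
Note that $\det Z_N=1$. The choice of $\eta$ gives
\begin{equation}\label{rate}
|q|^N\,\|A_m^N\|\,\|A_m^{-N}\|=O(\eta^N).
\end{equation}

Fix a thin closed annulus around $|x|=R$ that misses the spirals. On and outside it, $V_N=I+O(\eta^N)$ and $H_N=I+O(|q|^N)$ uniformly. The pole data of $Z_N$ are $H_N(s)^{-1}M_Z(s)H_N(s)$, and $\sum_s\|M_Z(s)\|$ is finite. Therefore $Z_N^\circ=Z^\circ+O(\eta^N)$ on the annulus.

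Since $r$ is admissible, there is a canonical factorization $Z^\circ=G^{-1}K$. Apply (F2) to
\[
GZ_N^\circ K^{-1}=I+O(\eta^N).
\]
For large $N$ this gives a canonical factorization $Z_N^\circ=G_N^{-1}K_N$, in which $G_N$ and $G_N^{-1}$ are bounded on $|x|\le R$ uniformly in $N$. By \eqref{criterion} and its proof, $G_N$ is entire and $G_NZ_N\to I$ as $x\to\infty$.

Now consider
\[
Y(x)=\Gamma_N^{-1}G_N(q^Nx)A_m^N\Phi(x).
\]
By Lemma \ref{Phi} it has pole data $M$ in the whole plane. By \eqref{scaling},
\[
Y(x)x^{-D_n}=\Gamma_N^{-1}\,(G_NZ_N)(q^Nx)\,\Gamma_N\to I\qquad(x\to\infty).
\]
Lemma \ref{rhp} shows that $\Delta_n\ne0$ and $Y=Y_n$. As $\Phi(0)=I$, we obtain the exact formula
\[
\Phi_n=\Omega_N\Phi,\qquad \Omega_N(x)=A_m^{-N}G_N(0)^{-1}G_N(q^Nx)A_m^N .
\]
On a compact set, Cauchy's estimate gives $G_N(0)^{-1}G_N(q^Nx)=I+O(|q|^N)$. Hence $\Omega_N=I+O(\eta^N)$ by \eqref{rate}. Finally, \eqref{An} and \eqref{APhi} give $A^{(n)}(x)=\Omega_N(qx)A(x)\Omega_N(x)^{-1}$. This proves the second estimate, and Cauchy's formula transfers it to the coefficients.
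\end{proof}

The arithmetic progression cannot be dropped for every system. If $A$ is an even function of $x$, then so is $\Phi$, and $\nu(-s)=-\nu(s)$. The even moments vanish, and $\Delta_n=0$ for all odd $n$.

The normalization at the origin is borrowed from the theory of the Nevanlinna matrix \cite{Akhiezer}. If $L$ happens to be positive definite, with orthonormal polynomials $p_k$, the Christoffel--Darboux formula reads
\[
(x-x')\sum_{k<n}p_k(x)p_k(x')=(\Phi_n)_{11}(x)(\Phi_n)_{21}(x')-(\Phi_n)_{21}(x)(\Phi_n)_{11}(x').
\]
Taking $x'=\bar x$ in Theorem \ref{main} shows that the moment problem is then indeterminate. Taking $x'=0$ identifies $-\Phi_{21}$ with the Nevanlinna function $x\sum_kp_k(0)p_k(x)$.

\subsection{A converse}

We now start from the functional \eqref{introL}, so that $\I_2$ is empty and $d=m$. Put $b_j=c_jx_j^\sigma$ and $\ell_j=(1,b_j)$. Consider column vectors $u$, holomorphic on $\C^*$, with
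\begin{equation}\label{sections}
\lambda x^mu(qx)=A_0u(x),\qquad \ell_ju(x_j)=0\quad(1\le j\le2m).
\end{equation}
By the first equation, the component $u_i$ is a combination of the $m$ functions $\vartheta_l(x;\lambda/\rho_i)$, where
\[
\vartheta_l(x;\beta)=\sum_{k\in\Z}\beta^kq^{lk+mk(k-1)/2}x^{l+mk},\qquad 0\le l<m .
\]
So \eqref{sections} has a non-zero solution exactly when $\lambda$ is a zero of the $2m\times2m$ determinant
\begin{equation}\label{Dlambda}
\mathcal D(\lambda)=\det\Bigl(\vartheta_l(x_j;\lambda/\rho_1)\ \Big|\ b_j\vartheta_l(x_j;\lambda/\rho_2)\Bigr)_{1\le j\le 2m,\ 0\le l<m}.
\end{equation}

\begin{theorem}\label{converse}
Fix $A_0=\diag(\rho_1,\rho_2)$ with $\rho_1/\rho_2\notin q^\Z$. For Lebesgue almost every $(x_j,b_j)\in\C^{4m}$, the functional \eqref{introL} is the functional of a normalized system $A$ of degree $m$. Moreover $\Delta_n\ne0$ for all large $n$, and $A^{(n)}\to A$ as $n\to\infty$ through all integers. The eigenvalues of $A_m$ are zeros of $\mathcal D$.
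\end{theorem}

\begin{proof}
We may assume that the $x_j$ lie on distinct spirals and that no $b_j$ is zero.

\emph{Step 1: the connection matrix.} The local solutions of \eqref{sections} with $\lambda=1$ define a rank two bundle $\mathcal E$ on the elliptic curve $\C^*/q^\Z$. It is obtained from a bundle of degree $2m$ by imposing $2m$ conditions, so its degree is zero. Other values of $\lambda$ give its twists by line bundles of degree zero.

Take for a moment $b_1=\dots=b_m=0$ and $b_{m+1}=\dots=b_{2m}=1$. For a solution of \eqref{sections}, the quotient $u_1/\prod_{j\le m}\vartheta(x/x_j)$ is holomorphic on $\C^*$ and is multiplied by a constant under $x\to qx$. It therefore vanishes unless $\lambda$ lies on one particular spiral. When it vanishes, the same reasoning applies to $u_2$. So for a suitable $\lambda$, $\mathcal D(\lambda)$ is a non-zero polynomial in the $b_j$.

Hence, outside a null set, some twist of $\mathcal E$ has no sections. A line bundle of positive degree on an elliptic curve has sections, so $\mathcal E$ has no such subbundle and is semistable. By Atiyah's classification \cite{Atiyah} (see also \cite{BG}), a semistable bundle of degree zero on $\C^*/q^\Z$ has a constant factor of automorphy $\Lambda$, which we put in Jordan form. Thus there is a matrix $C$, holomorphic on $\C^*$, with
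\begin{equation}\label{Ceq}
x^mC(qx)\Lambda=A_0C(x),\qquad \ell_jC(x_j)=0,
\end{equation}
whose determinant has simple zeros on the spirals and no others.

The quotient $\det C/\prod_j\vartheta(x/x_j)$ is a monomial. We make it constant by multiplying $C$ on the right by $\diag(x^{k_1},x^{k_2})$, which fixes $k_1+k_2$. If $\Lambda$ is diagonal, choose $k_1-k_2$ so that the new eigenvalues satisfy
\begin{equation}\label{closed}
|q|\le|\lambda_1/\lambda_2|\le|q|^{-1}.
\end{equation}
If $\Lambda$ is a Jordan block, choose $k_1-k_2\in\{0,1\}$. In both cases \eqref{Ceq} holds with $\Lambda$ a polynomial in $1/x$, and $\Lambda(\infty)$ is invertible and satisfies \eqref{closed}.

\emph{Step 2: the system.} Take a Jordan curve with $0$ and the points $x_jq^l$, $l\ge1$, inside it, and the points $x_jq^l$, $l\le0$, outside it. The winding number of $\det C$ is zero, so (F1) gives $C=Fx^{D_k}H$ with $k\ge0$. This equation continues $F$ to an entire function, non-invertible only at the outer points. It continues $H$ to $\C^*\cup\{\infty\}$, non-invertible only at the inner points. Also $\ell_jF(x_j)=0$. By \eqref{Ceq},
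\[
\tilde A(x):=F(qx)^{-1}A_0F(x)=x^m(qx)^{D_k}H(qx)\Lambda H(x)^{-1}x^{-D_k}.
\]
The two expressions have no finite pole in common. So $\tilde A$ is a polynomial, and the degrees of its entries are at most
\begin{equation}\label{degrees}
\begin{pmatrix}m&m+2k\\ m-2k&m\end{pmatrix}.
\end{equation}
Its determinant has exactly the zeros $x_j$. We show that $k=0$ outside a null set.

If $2k>m$, then $\tilde A$ is upper triangular and $\deg\tilde A_{22}=m$. The first column of $A_0F(x)=F(qx)\tilde A(x)$ reads $\rho_iF_{i1}(x)=\tilde A_{11}(x)F_{i1}(qx)$. Since $\rho_1/\rho_2\notin q^\Z$, one of the $F_{i1}$ is zero. For that $i$ we get $\rho_iF_{i2}(x)=\tilde A_{22}(x)F_{i2}(qx)$, so row $i$ of $F$ vanishes at a zero $x_j$ of $\tilde A_{22}$. Then $\ell_j$ is a coordinate vector, which we have excluded.

Let $0<2k\le m$. Consider all pairs $(F(0),\tilde A)$ with $F(0)$ invertible, $\tilde A(0)=F(0)^{-1}A_0F(0)$, the bounds \eqref{degrees}, and $2m$ zeros of $\det\tilde A$ on distinct spirals. They form a manifold of dimension $4m+4$. A pair determines $F$, and so determines the $x_j$ and the directions $\ell_j$, locally holomorphically. The invertible upper triangular matrices $T$ with constant diagonal and $\deg T_{12}\le2k$ act freely on this manifold by $F\mapsto FT$, without changing $x_j$ or $\ell_j$. This group has dimension $2k+3\ge5$. The map to $(x_j,b_j)$ therefore has rank less than $4m$ everywhere, and its image is null by Sard's theorem.

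If $k=0$, then $A=F(0)\tilde AF(0)^{-1}$ is Fuchsian, $A_m$ is conjugate to $\Lambda(\infty)$, and $U=F(0)F^{-1}$. Its functional is the given one. The systems with equality in \eqref{closed} form a null set in the space $\C^{4m}$ of coefficients $(A_1,\dots,A_m)$. The map $A\mapsto(x_j,b_j)$ is locally holomorphic between spaces of equal dimension, so it takes null sets to null sets. Thus $A$ is normalized for almost all data.

\emph{Step 3: all residue classes.} Let $\mathcal S\subset\C^{4m}$ be the set of normalized systems with $\I_2$ empty. It is the complement of an analytic subset of the connected open set \eqref{strip}, and it is non-empty by Step 2. Hence it is connected. By \eqref{criterion} and (F3), the systems for which $r$ is not admissible form an analytic subset $\mathcal S_r$. By Lemma \ref{admissible}, some $\mathcal S_r$ is proper. We claim that $\mathcal S_{r-1}$ is then proper too.

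Take $A\in\mathcal S\setminus\mathcal S_r$. The kernels of the $2m$ matrices $A(x_j)$ do not all coincide, because $A(x)v$ has degree $m$ for each $v\ne0$. Say that $A(x_1)v_1=A(x_2)v_2=0$ with $v_1,v_2$ independent. Define $B=I+xB_1$ by $B_1v_j=-v_j/x_j$. Then $AB^{-1}$ is a polynomial. So \eqref{gauge} gives a system $\hat A\in\mathcal S$ with leading coefficient $qB_1A_mB_1^{-1}$ and zeros $x_1/q,x_2/q,x_3,\dots,x_{2m}$. From \eqref{UV} we find $\hat U=BU$ and $\hat V=x^{-1}BVB_1^{-1}$. Hence
\begin{equation}\label{shift}
\hat Q=B_1Q\,x^{-D_1}\diag(x_1x_2,1),
\end{equation}
and $r-1$ is admissible for $\hat A$. This proves the claim.

Outside a null set, the $m$ consecutive integers $r,\dots,r-m+1$ are therefore all admissible, and Theorem \ref{main} applies to every residue class modulo $m$. Finally, if $A_mv=\lambda v$ with $v\neq0$, then $u=P^{-1}v$ solves \eqref{sections}, so $\mathcal D(\lambda)=0$.
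\end{proof}

\subsection{Systems of higher rank}

Let \eqref{system} be a Fuchsian $p\times p$ system with $A_0=\diag(\rho_1,\dots,\rho_p)$. Assume that the $\rho_i$ lie on distinct spirals, that the $pm$ zeros $x_j$ do so too, and that \eqref{strip} holds for every pair of eigenvalues of $A_m$. The vectors $\ell_j$ are defined as before. Here we also assume that their first entries are non-zero, and write
\[
\ell_j=(1,\ c_{j2}x_j^{\sigma_2},\dots,c_{jp}x_j^{\sigma_p}),\qquad q^{\sigma_i}=\rho_1/\rho_i .
\]
Put $E_1=\prod_{j=1}^{pm}(x/x_j;q)_\infty$ and $E=\diag(E_1,1,\dots,1)$. The weights $x^{\sigma_i}/E_1$ and the constants $c_{ji}$ define masses $\nu_i$ and functionals $L_i$ for $2\le i\le p$. For $\mathbf n=(n_2,\dots,n_p)$ with sum $|\mathbf n|$, set
\[
M(s)=\sum_{i=2}^p\nu_i(s)e_{1i},\qquad D_{\mathbf n}=\diag(|\mathbf n|,-n_2,\dots,-n_p).
\]
The matrix $Y_{\mathbf n}$ with pole data $M$ and $Y_{\mathbf n}x^{-D_{\mathbf n}}\to I$ is the discrete form of that of \cite{VGK}. Its upper left entry is the monic multiple orthogonal polynomial $u$ of degree $|\mathbf n|$, defined by $L_i(x^ku)=0$ for $0\le k<n_i$. The index is called normal if these conditions determine $u$ uniquely.

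\begin{theorem}\label{rank}
Under these assumptions, let $|q|\max_{i,j}|\lambda_i/\lambda_j|<\eta<1$. There is $\mathbf r\in\Z^{p-1}$ such that $\mathbf n=\mathbf r+N(m,\dots,m)$ is normal for large $N$, and, uniformly on compact sets,
\[
Y_{\mathbf n}(0)^{-1}Y_{\mathbf n}(x)=\bigl(I+O(\eta^N)\bigr)U(x)E(x).
\]
\end{theorem}

\begin{proof}
In the proof of Lemma \ref{rhp}, each row now consists of a polynomial and its $p-1$ Cauchy sums. The same argument shows, for positive $n_i$, that $Y_{\mathbf n}$ exists if and only if $\mathbf n$ is normal. The computation in Lemma \ref{Phi}, made for each column $i\ge2$, shows that $\Phi=UE$ has pole data $M$. With $E^-=\diag(\det V,1,\dots,1)$, equation \eqref{Qeq} holds with $D_{(m,\dots,m)}$ in place of $D_d$.

The product of any two matrices $M(s)$ is still zero, so poles are removed as before and \eqref{criterion} holds. The proof of Lemma \ref{admissible} did not use the size of the matrices, and every traceless integer diagonal matrix is some $D_{\mathbf r}$. These are all the facts used to estimate $\Omega_N$ in the proof of Theorem \ref{main}, which therefore applies unchanged.
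\end{proof}

\section{The general solution of \qP}

\subsection{Linear problem}

We recall the result of Jimbo and Sakai \cite{JS}, with the parameters of \cite{OWF}. Let
\[
\mathsf A(\xi,t)=\mathsf A_0(t)+\mathsf A_1(t)\xi+\diag(\kappa_1,\kappa_2)\xi^2,\qquad
\det\mathsf A=\kappa_1\kappa_2(\xi-a_1t)(\xi-a_2t)(\xi-a_3)(\xi-a_4),
\]
where $\mathsf A_0$ has eigenvalues $\theta_1t,\theta_2t$. Coordinates $y,z,\omega$ on such matrices are defined by
\[
\mathsf A_{12}(\xi,t)=\kappa_2\omega(\xi-y),\qquad \mathsf A_{22}(y,t)=q\kappa_1\kappa_2z(y-a_3)(y-a_4).
\]
Equations \eqref{qP6}, together with
\begin{equation}\label{omega}
\hat\omega=\omega\,\frac{q\kappa_1\hat z-1}{\kappa_2\hat z-1},
\end{equation}
express the relation $\mathsf A(\xi,qt)\mathsf B(\xi)=\mathsf B(q\xi)\mathsf A(\xi,t)$ for a rational matrix $\mathsf B$ with $\mathsf B(\infty)=I$.

We apply our results to $A(x,t)=x^2\mathsf A(1/x,t)^{T}$. This system has
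\[
\rho_i=\kappa_i,\qquad\lambda_i=\theta_it,\qquad (x_1^{-1},x_2^{-1},x_3^{-1},x_4^{-1})=(a_1t,a_2t,a_3,a_4).
\]
When $\I_2$ is empty its weight is
\begin{equation}\label{P6weight}
w(x,t)=\frac{x^\sigma}{(a_1tx;q)_\infty(a_2tx;q)_\infty(a_3x;q)_\infty(a_4x;q)_\infty},\qquad q^\sigma=\frac{\kappa_1}{\kappa_2},
\end{equation}
and by \eqref{moments} each moment is a sum of four ${}_0\phi_3$ series. An index in $\I_2$ moves the corresponding factor to the numerator. Put $\alpha_i=\sum_{j\in\I_i}x_j^{-1}$, so that \eqref{P6weight} has $\alpha_1=(a_1+a_2)t+a_3+a_4$ and $\alpha_2=0$.

\subsection{Determinantal formulas}

\begin{theorem}\label{P6}
Suppose that $\kappa_1/\kappa_2\notin q^\Z$, that $a_1t,a_2t,a_3,a_4$ lie on distinct spirals, and that $|q|<|\theta_1/\theta_2|<|q|^{-1}$. Let $(y,z,\omega)$ be any solution of \eqref{qP6} and \eqref{omega} with irreducible connection matrix, finite and non-zero on a set of consecutive times in $t_0q^\Z$. Then there are a partition with $|\I_2|\le1$ and constants $c_j$, all independent of $t$, such that at these times
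\begin{align}
y&=\frac{q\kappa_1\alpha_1-\kappa_2\alpha_2}{q\kappa_1-\kappa_2}
+\lim_{n}\left(\frac{q^2\kappa_1-\kappa_2}{q\kappa_1-\kappa_2}\,\frac{\Sigma^{(2)}_{n-1}}{\Delta^{(2)}_{n-1}}
-\frac{q(\kappa_1-\kappa_2)}{q\kappa_1-\kappa_2}\,\frac{\Sigma_n}{\Delta_n}\right),\label{yformula}\\
\hat z&=\frac{\hat h-h}{\kappa_2\hat h-q\kappa_1h},\qquad
\omega=\frac{\kappa_2-q\kappa_1}{\kappa_2}\,h,\qquad\text{where}\quad h=\lim_n\frac{\Delta^{(2)}_{n-1}}{\Delta_n}.\label{zformula}
\end{align}
At each time, $n\to\infty$ through the integers of a suitable parity. The error in each limit is $O(\eta^{n/2})$, with $\eta$ as in Theorem \ref{main}.
\end{theorem}

\begin{proof}
Suppose that $\I_2$ contained two indices $j,k$. The second row of $P^{-1}$, divided by $\vartheta(x/x_j)\vartheta(x/x_k)$, would be a row $g$ holomorphic on $\C^*$ with $x_jx_k\,g(qx)A_2=\rho_2g(x)$. By \eqref{strip} its Laurent series would have a single term, and $P$ would be reducible. Hence $|\I_2|\le1$, so $d$ is $1$ or $2$ and Theorem \ref{main} applies at each time.

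The step $t\to qt$ has the form \eqref{gauge} with $B(x)=(\mathsf B(q/x)^{T})^{-1}$, and $B(0)=I$. By Lemma \ref{invariance}, the partition and the $c_j$ do not depend on $t$.

Write $U=I+U_1x+U_2x^2+\cdots$ and note that $A_{21}(x)=\kappa_2\omega x(1-yx)$. The terms of orders $x$ and $x^2$ in \eqref{UV} give
\begin{gather}
\kappa_2\omega=(q\kappa_1-\kappa_2)(U_1)_{21},\qquad (A_1)_{22}=(q-1)\kappa_2(U_1)_{22},\label{order1}\\
(q^2\kappa_1-\kappa_2)(U_2)_{21}=\kappa_2\omega\bigl((U_1)_{11}-y\bigr)+(A_1)_{22}(U_1)_{21}.\label{order2}
\end{gather}
By Theorem \ref{main} and Lemma \ref{taylor}, the limit $h$ exists and equals $-(U_1)_{21}$. This gives the formula for $\omega$ and shows that $h\ne0$. Solving \eqref{omega} for $\hat z$ completes \eqref{zformula}.

For the same reason the limits $s_0=\lim\Sigma_n/\Delta_n$ and $s_2=\lim\Sigma_{n-1}^{(2)}/\Delta_{n-1}^{(2)}$ exist, with the stated error. We have $U=\Phi E^{-1}$, $\det\Phi=1$ and $1/E_i=1+\alpha_ix/(1-q)+O(x^2)$. Therefore
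\[
(U_1)_{11}=-s_0+\frac{\alpha_1}{1-q},\qquad (U_1)_{22}=s_0+\frac{\alpha_2}{1-q},\qquad
\frac{(U_2)_{21}}{(U_1)_{21}}=-s_2+\frac{\alpha_1}{1-q}.
\]
Divide \eqref{order2} by $(U_1)_{21}$ and substitute these values and \eqref{order1}. The result is
\[
(q\kappa_1-\kappa_2)y=q\kappa_1\alpha_1-\kappa_2\alpha_2+(q^2\kappa_1-\kappa_2)s_2-q(\kappa_1-\kappa_2)s_0,
\]
which is \eqref{yformula}.
\end{proof}

These formulas have the same shape as those of \cite{OWF} for the special solutions, but no reducibility relation is imposed on the parameters. The four constants $c_j$, taken up to a common factor, account for the ratio $\theta_1/\theta_2$ and for both constants of integration. They are tied to the $\theta_i$ by $\mathcal D(\theta_it)=0$, a relation to be compared with the quadric of \cite{JR}. By Theorem \ref{converse}, almost every choice of the $a_j$ and $c_j$ in \eqref{P6weight} comes from such a linear problem. Irreducibility was used only to fix the labelling, and Theorem \ref{main} recovers the non-diagonal reducible systems as well.

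\subsection{B\"acklund transformations}

In \cite{OWF} the three term recurrence realizes the translation $(\kappa_1,\kappa_2)\to(q\kappa_1,\kappa_2/q)$ on the special solutions. By Lemma \ref{invariance}, the corresponding Schlesinger transformation of a general solution replaces $\sigma$ by $\sigma+2$ and rescales the $c_j$ by a common factor. The formulas for $y$ and $z$ are insensitive to this factor. The translation therefore acts on them by the shift $\mu_l\to\mu_{l+2}$.

If $\theta_1/\theta_2$ lies outside the range allowed in Theorem \ref{P6}, we first apply Lemma \ref{normalize}. Up to relabelling, this shifts $\sigma$ by an integer and keeps the $x_j$ and the ratios of the $c_j$. The new system is diagonal or is given by Theorem \ref{main}, and the original one is recovered by undoing finitely many steps \eqref{step}.

The same description holds for the $q$-Garnier system, whose flows are transformations \eqref{gauge} with $m>2$. In a normalized system each flow moves some of the points $x_j$ of the weight \eqref{weight} along their spirals, and the matrix $A$ at each time is a limit of the matrices \eqref{An}. The case left untreated here is that of resonant local data, where \eqref{nonres} fails.

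\end{document}
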